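# Flow invariance of infinite-delay kernels from the mean ergodic theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Das and Giannakis showed that Markov integral operators built from delay coordinates of an ergodic flow converge, as the number of delays grows, to a compact operator commuting with the Koopman group. We give a short proof whose only ergodic-theoretic input is von Neumann's mean ergodic theorem. The central point is that a kernel obtained from discrete samples is invariant under the whole flow. We deduce this from the Cauchy–Schwarz inequality and the parallelogram law, without pointwise ergodic theorems, generators, or spectral theory. An explicit normalization makes the finite-delay operators both self-adjoint and Markov, as the theorem requires.

## 1. Introduction

Koopman eigenfunctions are the observables of a dynamical system that oscillate at a single frequency, which makes them natural targets for time series analysis. They are hard to compute directly, because the Koopman operator may have continuous spectrum and non-isolated eigenvalues. One remedy is to construct from data a compact operator that commutes with the Koopman group, and to diagonalize that operator instead.

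Giannakis [6] obtained such operators from delay coordinates for smooth systems with pure point spectrum. Das and Giannakis [3, Theorem 1] removed the smoothness and spectral hypotheses. They observed that the squared distance between delay vectors is an ergodic average on the product of the state space with itself. They then applied the pointwise and $L^p$ ergodic theorems, and appealed to the generator to pass from invariance at the sampling interval to invariance at all times. A later account [7] uses continuous-time delay windows, for which this last step does not arise.

For sampled data, however, that step is the main difficulty. It is asserted in the proof of [3, Theorem 11(i)] without using ergodicity of the sampled map, and it fails without that hypothesis (see Section 4.1). It can be completed through the classical description of invariant functions of a product system in terms of eigenfunctions, or by quoting a result of Host and Kra [8, Lemma 5.5]; see also [5, Proposition 3.1].

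The contribution of this paper is a direct argument that replaces this chain of results. It proves convergence and flow invariance together, in the few lines of Lemma 4.

## 2. Assumptions and statement of main results

We work under the hypotheses of [3].

**Assumption 1.** $\Phi^t$, $t\in\mathbb R$, is a continuous flow on a topological manifold $M$, preserving a Borel probability measure $\mu$ with compact support $X$. The observation map $F=(F_1,\dots,F_d):M\to\mathbb R^d$ is continuous. The sampled map $T=\Phi^{\Delta t}$ is ergodic for $\mu$.

**The Koopman operator.** The set $X$ is invariant under the flow, and $U^tf=f\circ\Phi^t$ defines a strongly continuous unitary group on $L^2(X,\mu)$. A Koopman eigenfunction is a nonzero $z$ satisfying $U^tz=e^{i\omega t}z$ for all $t$ and some $\omega\in\mathbb R$. We write $\mathcal D$ for the closed span of these functions. Norms and inner products of functions are those of $L^2$, conjugate-linear in the first argument.

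**Kernel integral operators.** A kernel $w\in L^2(X\times X,\mu\times\mu)$ defines a compact operator
$$Wf(x)=\int w(x,y)f(y)\,d\mu(y),$$
whose operator norm is at most $\|w\|$. We call $w$ and $W$ *Markov* if $w\ge0$ and $W1=1$. A Markov operator is *ergodic* if it fixes only the constants. We write
$$(u\otimes v)(x,y)=u(x)v(y),\qquad w^t(x,y)=w(\Phi^tx,\Phi^ty),$$
and call $w$ *flow-invariant* if $w^t=w$ in $L^2$ for every $t\in\mathbb R$.

**Overview of approach.** Fix any continuous shape function $h:[0,\infty)\to(0,\infty)$, for example the Gaussian $h(s)=e^{-s^2/\epsilon}$, and set
$$d_Q^2(x,y)=\frac1Q\sum_{q=0}^{Q-1}|F(T^qx)-F(T^qy)|^2,\qquad k_Q=h\circ d_Q .$$
Expanding the square reduces the study of $d_Q$ to that of covariance kernels. The mean of such a kernel over the graph of $T^n$ is the autocorrelation of the signal at lag $n$, and the flow does not change these means. They give a lower bound on the norm of the midpoint between the kernel and its translate by the flow. As $Q\to\infty$, this bound forces the two kernels together.

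**Theorem 1** (Das and Giannakis). *Under Assumption 1, the kernels $k_Q$ can be normalized to Markov kernels $p_Q:M\times M\to\mathbb R$, and there is a kernel $p:M\times M\to\mathbb R$, such that the following hold.*

*(i) Each $p_Q$ is symmetric, continuous, and strictly positive. It depends on each argument $x$ only through $F(x),F(Tx),\dots,F(T^{Q-1}x)$.*

*(ii) $p\in L^\infty(\mu\times\mu)$, and $p_Q\to p$ in $L^r(\mu\times\mu)$ for $1\le r<\infty$.*

*(iii) The associated operators $P_Q$ and $P$ are real, self-adjoint, compact, ergodic, and Markov, and $P_Q\to P$ in operator norm.*

*(iv) $PU^t=U^tP$ for every $t\in\mathbb R$.*

*Remark.* Our $P$ is the operator constructed in [3]. The finite-delay Markov kernels used there are not symmetric in general, as noted in [3, Section 4.3], although the theorem asserts symmetry. We therefore use a symmetric normalization. The proof also shows that the kernels of [3] converge to $p$ in the same senses.

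The next result identifies the limit. It is not used in proving Theorem 1.

**Theorem 2.** *Let Assumption 1 hold, and let $\{z_j\}$ be an orthonormal basis of $\mathcal D$ consisting of Koopman eigenfunctions. Put $\beta_j=\sum_{i=1}^d|\langle z_j,F_i\rangle|^2$.*

*(i) Every $z_j$ is an eigenfunction of $P$. Moreover, $P$ maps into $\mathcal D$ and vanishes on $\mathcal D^\perp$.*

*(ii) The kernel $p$ is a constant multiple of $h\circ d_\infty$, where, almost everywhere,*
$$d_\infty^2(x,y)=2\int|F|^2\,d\mu-2\sum_j\beta_j\,z_j(x)\overline{z_j(y)}.$$

*(iii) If every $z_j$ with $\beta_j\ne0$ has a continuous representative on $X$, then $p$ has one on $X\times X$, and $P$ maps $L^2(X,\mu)$ compactly into $C^0(X)$.*

Part (i) is known from [3, Theorem 3]. Continuity of $p$ is obtained in [3, Theorem 4] under the additional assumption that the projection of $F$ onto $\mathcal D$ is continuous.

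**Outline of the paper.** Section 3 recalls the tools. Section 4 treats the infinite-delay limit and the normalization. Theorems 1 and 2 are proved in Section 5, and Section 6 compares the argument with earlier work.

## 3. Overview of ergodic averages

**The mean ergodic theorem.** If $S$ preserves a probability measure and $g\in L^2$, then $\frac1N\sum_{n=0}^{N-1}g\circ S^n$ converges in $L^2$ to the orthogonal projection of $g$ onto the $S$-invariant functions. When $S$ is ergodic, the limit is the mean of $g$. See, for example, [4]. We need the following standard consequence.

**Lemma 3.** *If $H$ is a finite sum of products $u\otimes v$ with $u,v\in C^0(X)$, then*
$$\int H\,d(\mu\times\mu)=\lim_{N\to\infty}\frac1N\sum_{n=0}^{N-1}\int H(x,T^nx)\,d\mu(x).$$

*Proof.* By linearity, take $H=u\otimes v$. Since $T$ is ergodic, the averages of $v\circ T^n$ converge in $L^2$ to $\int v\,d\mu$. Multiply by $u$ and integrate. ∎

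**Bounded convergence.** For functions on $X$ or $X\times X$, write $w_Q\Rightarrow w$ if the $w_Q$ are uniformly bounded and converge to $w$ in measure. For a uniformly bounded sequence, this is equivalent to convergence in any $L^r$, $1\le r<\infty$. Two operations preserve it:

- integration in one variable, by Fubini's theorem with $r=1$;
- substitution of finitely many such sequences into a function continuous on a compact set containing their values, by uniform continuity.

## 4. Kernels from delay coordinates

### 4.1. The limit of infinitely many delays

**Lemma 4.** *For every real $f\in C^0(X)$, the covariance kernels*
$$c_Q(x,y)=\frac1Q\sum_{q=0}^{Q-1}f(T^qx)f(T^qy)$$
*converge in $L^2(\mu\times\mu)$ to a flow-invariant kernel $c$.*

*Proof.* Put $\gamma_n=\langle f,f\circ T^n\rangle$. By the mean ergodic theorem for $T\times T$, the limit $c$ exists and is an orthogonal projection of $f\otimes f$. Hence
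$$\|c\|^2=\langle f\otimes f,c\rangle=\lim_{N\to\infty}\langle f\otimes f,c_N\rangle=\lim_{N\to\infty}\frac1N\sum_{n=0}^{N-1}\gamma_n^2. \tag{1}$$

Fix $t$ and $Q$, and let $G=\frac12(c_Q+c_Q^t)$. This is an average of finitely many kernels $U^sf\otimes U^sf$. Each $\Phi^s$ preserves $\mu$ and commutes with $T$, so
$$\int G(x,T^nx)\,d\mu(x)=\gamma_n\qquad\text{for every }n.$$
Applying Lemma 3 to $G^2$, then the Cauchy–Schwarz inequality, and then (1), we get
$$\|G\|^2=\lim_{N\to\infty}\frac1N\sum_{n=0}^{N-1}\int G(x,T^nx)^2\,d\mu(x)\ \ge\ \lim_{N\to\infty}\frac1N\sum_{n=0}^{N-1}\gamma_n^2=\|c\|^2 .$$
The map $w\mapsto w^t$ is an isometry, so the parallelogram law gives
$$\|c_Q-c_Q^t\|^2=4\|c_Q\|^2-4\|G\|^2\le4\|c_Q\|^2-4\|c\|^2 .$$
Letting $Q\to\infty$ yields $c=c^t$. ∎

Now let $c_Q^{(i)}$ and $c^{(i)}$ be these kernels for $f=F_i$, and put $s_Q=\frac1Q\sum_{q=0}^{Q-1}|F\circ T^q|^2$. Expanding the square,
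$$d_Q^2=s_Q\otimes1+1\otimes s_Q-2\sum_{i=1}^d c_Q^{(i)}.$$
On $X\times X$ we have $0\le d_Q\le R:=\operatorname{diam}F(X)$. The mean ergodic theorem for $T$ and Lemma 4 therefore give
$$d_Q^2\Rightarrow d_\infty^2:=2\int|F|^2\,d\mu-2\sum_{i=1}^d c^{(i)}, \tag{2}$$
where $d_\infty$ is symmetric and flow-invariant, with values in $[0,R]$.

*Remark.* Invariance under $T\times T$ does not by itself imply flow invariance. Take the ergodic flow $\Phi^tx=x+t$ on $\mathbb R/2\pi\mathbb Z$, with $F=\cos$ and $\Delta t=2\pi$. Then $T$ is the identity, and $d_\infty(x,y)=|\cos x-\cos y|$ is not flow-invariant. Any proof of flow invariance must therefore use ergodicity of $T$. Ours does so through Lemma 3.

### 4.2. Symmetric Markov normalization

For $x,y\in M$, define
$$\rho_Q(x)=\int k_Q(x,y)\,d\mu(y),\qquad a_Q(x,y)=\frac{k_Q(x,y)}{\max\{\rho_Q(x),\rho_Q(y)\}},\qquad b_Q(x)=1-\int a_Q(x,y)\,d\mu(y).$$
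Since $k_Q$ is continuous and positive and $X$ is compact, these functions are continuous, and $\rho_Q,a_Q>0$. Also $b_Q\ge0$, because $a_Q(x,y)\le k_Q(x,y)/\rho_Q(x)$. Set
$$p_Q(x,y)=\frac{a_Q(x,y)+b_Q(x)+b_Q(y)}{1+\int b_Q\,d\mu}. \tag{3}$$
Integrating the numerator in $y$ gives the denominator, so $p_Q$ is Markov.

For comparison, the normalization used in [3] is
$$\tilde p_Q(x,y)=\frac{k_Q(x,y)}{\sigma_Q(x)\rho_Q(y)},\qquad \sigma_Q(x)=\int\frac{k_Q(x,y)}{\rho_Q(y)}\,d\mu(y).$$

## 5. Proof of Theorems 1 and 2

**Proof of Theorem 1.** Part (i) is immediate from (3).

By (2), $k_Q\Rightarrow k:=h\circ d_\infty$, and $k$ is symmetric and flow-invariant. On $X\times X$, all these kernels take values in the compact interval $h([0,R])\subset(0,\infty)$. The integral operator $K$ of $k$ commutes with $U^t$, since invariance of $\mu$ gives
$$U^tKg(x)=\int k(\Phi^tx,\Phi^ty)\,g(\Phi^ty)\,d\mu(y)=KU^tg(x).$$
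In particular $K1$ is $T$-invariant, so it equals a constant $\rho>0$. Define $p=k/\rho$ on $X\times X$, and $p=0$ elsewhere. Then $p$ is bounded and Markov, and (iv) holds.

The rules for bounded convergence now give, in turn,
$$\rho_Q\Rightarrow\rho,\qquad a_Q\Rightarrow p,\qquad b_Q\Rightarrow0,\qquad p_Q\Rightarrow p,$$
all denominators being uniformly bounded away from zero. This proves (ii). Likewise, $\sigma_Q\Rightarrow1$ and $\tilde p_Q\Rightarrow p$. For either normalization, $L^2$ convergence of the kernels implies convergence of the operators in norm.

Finally, let $w$ be $p_Q$ or $p$. It is a real, symmetric Markov kernel, bounded on $X\times X$, so $W$ is real, self-adjoint, and compact. Symmetry and the Markov property give
$$\langle g,g-Wg\rangle=\frac12\iint w(x,y)\,|g(x)-g(y)|^2\,d\mu(x)\,d\mu(y).$$
Since $w>0$ almost everywhere, $Wg=g$ forces $g$ to be constant. This completes (iii). ∎

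**Proof of Theorem 2.** By ergodicity, $|z_j|=1$ almost everywhere, and two eigenfunctions with the same frequency have a constant quotient. Thus every Koopman eigenfunction is a multiple of some $z_j$.

Let $w$ be a real, symmetric, flow-invariant $L^2$ kernel. As above, $W$ is compact and self-adjoint and commutes with $U^t$. Each eigenspace of $W$ with nonzero eigenvalue is finite-dimensional and invariant under the unitary group $U^t$, so it is spanned by some of the $z_j$. The spectral theorem for compact self-adjoint operators gives
$$w=\sum_j\langle z_j\otimes\bar z_j,w\rangle\,z_j\otimes\bar z_j\qquad\text{in }L^2(\mu\times\mu). \tag{4}$$
Taking $w=p$ proves (i).

In the setting of Lemma 4, for every $Q$,
$$\langle z_j\otimes\bar z_j,c_Q\rangle=\frac1Q\sum_{q=0}^{Q-1}|\langle z_j,f\circ T^q\rangle|^2=|\langle z_j,f\rangle|^2 .$$
Letting $Q\to\infty$ identifies the coefficients in (4) for $w=c$. Substitution into (2) proves (ii).

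For (iii), the continuous representatives have modulus one everywhere on $X=\operatorname{supp}\mu$, and $\sum_j\beta_j<\infty$ by Bessel's inequality. The series in (ii) therefore converges uniformly, giving a continuous representative of $d_\infty^2$. Its values lie in $[0,R^2]$ almost everywhere, hence everywhere on $X\times X$. Thus $p=h(d_\infty)/\rho$ has a continuous representative. By the Cauchy–Schwarz inequality, $P$ maps the unit ball of $L^2$ to a bounded equicontinuous family, and the Arzelà–Ascoli theorem gives compactness. ∎

## 6. Discussion

**What has been simplified.** The proof of Theorem 1 in [3] uses the mean ergodic theorem, Birkhoff's theorem, and the generator supplied by Stone's theorem. To be complete, it also needs a structural result on invariant functions of $T\times T$. The present proof keeps only the first of these four ingredients, and never introduces an eigenfunction. For the description of the limit, the expansion (4) replaces the splitting of $F$, the decorrelation lemma, and the uniform ergodic theorem used in [3, Theorem 11]. The Galerkin and finite-sample results of [3] are separate from Theorem 1 and are not treated here.

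**Origin of the ingredients.** Averaging on the product system, deducing commutation and the constancy of $K1$ from invariance, and using the Hilbert–Schmidt bound all follow [3]. The finite-dimensional argument behind (4) is classical and appears in [3, Proposition 17]. The relation between long-delay covariance spectra and the energies $\beta_j$ is also studied in [9].

The conclusion of Lemma 4 is a special case of the known fact that a measure-preserving transformation commuting with an ergodic $T$ acts trivially on $T\times T$-invariant functions [8, 5]. Identity (1) is the usual formula for the fourth power of the second Host–Kra seminorm. What is offered here is the midpoint argument, which we have not seen elsewhere.

The kernel $a_Q$ consists of Metropolis weights; see [2]. On a finite graph, the missing mass $b_Q$ is placed on the diagonal, which in general would destroy compactness here. Formula (3) spreads it by a correction of rank at most two, similar in spirit to the rank-one rounding in [1].

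## References

1. J. Altschuler, J. Weed, P. Rigollet, Near-linear time approximation algorithms for optimal transport via Sinkhorn iteration. *Advances in Neural Information Processing Systems* 30 (2017).
2. S. Boyd, P. Diaconis, L. Xiao, Fastest mixing Markov chain on a graph. *SIAM Rev.* 46 (2004), 667–689.
3. S. Das, D. Giannakis, Delay-coordinate maps and the spectra of Koopman operators. *J. Stat. Phys.* 175 (2019), 1107–1145. Numbering follows arXiv:1706.08544.
4. T. Eisner, B. Farkas, M. Haase, R. Nagel, *Operator Theoretic Aspects of Ergodic Theory*. Graduate Texts in Mathematics 272, Springer, 2015.
5. N. Frantzikinakis, B. Kra, Convergence of multiple ergodic averages for some commuting transformations. *Ergodic Theory Dynam. Systems* 25 (2005), 799–809.
6. D. Giannakis, Data-driven spectral decomposition and forecasting of ergodic dynamical systems. *Appl. Comput. Harmon. Anal.* 47 (2019), 338–396.
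7. D. Giannakis, Delay-coordinate maps, coherence, and approximate spectra of evolution operators. *Res. Math. Sci.* 8 (2021). arXiv:2007.02195.
8. B. Host, B. Kra, Nonconventional ergodic averages and nilmanifolds. *Ann. of Math.* 161 (2005), 397–488.
9. Y. Zhen, B. Chapron, E. Mémin, L. Peng, Eigenvalues of autocovariance matrix: a practical method to identify the Koopman eigenfrequencies. arXiv:2107.01948 (2021).
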